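\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rR}{\mathbb{R}}
\newcommand{\vct}[1]{\boldsymbol{#1}}
\newcommand{\lst}{\le_{\mathrm{st}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Two-sided Erlang bounds for the steady state\\ of a multi-server queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the first-come first-served M/GI/$n$ queue with a light-tailed service time distribution, and show that its stationary workload vector lies, in the stochastic order, between two explicit product-form laws. It follows that, for any number of servers and any stable load, the waiting time satisfies
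\[
C(n,n-\theta m_+)\,e^{-\theta x}\le \Pr[W>x]\le C(n,n-\theta m_-)\,e^{-\theta x},\qquad x\ge 0.
\]
Here $C$ is Erlang's delay formula, $\theta$ is the Cram\'er--Lundberg exponent of a single server that is $n$ times faster, and $m_-$, $m_+$ are the infimum and supremum of the mean residual service time. Both bounds are equalities for exponential service. In the Halfin-Whitt regime the scaled number of customers is thereby enclosed between two Gaussian-exponential laws with the same tail exponent. The resulting upper bound on the probability of wait extends to heavy-tailed distributions such as the lognormal.
\end{abstract}

\section{Introduction}

The steady state of a queue with Poisson arrivals, $n$ servers and exponential service times is described by two numbers. The probability of wait is given by Erlang's delay formula, and a customer who is delayed waits for an exponentially distributed time. Halfin and Whitt~\cite{HaW81} showed that this description has a nontrivial limit when $n\to\infty$ and the utilization is $1-\beta/\sqrt n$. Their scaling, also known as the Quality- and Efficiency-Driven (QED) regime, is the basis of square-root staffing. Measured service times, however, are often far from exponential~\cite{Bro05}. For a general service distribution no comparable formula is available, and two moments do not determine even the mean waiting time~\cite{GHDZ10}.

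The stationary QED limit was found for deterministic service times by Jelenkovi\'c et al.~\cite{JMM04}, and for lattice service times with a finite support by Gamarnik and Mom\v{c}ilovi\'c~\cite{GM08}. The latter paper represents the limit through a Markov chain and proves that its critical exponent is $\theta^*=2\beta/(c_a^2+c_s^2)$, where $c_a$ and $c_s$ are the coefficients of variation of the interarrival and service times. It conjectures that the same exponent governs the exponential moments before the limit is taken, and that it persists for a broad class of distributions. Gamarnik and Goldberg~\cite{GG13} proved tightness under $2+\varepsilon$ moments and, for Poisson arrivals, determined the limiting tail up to a factor $e^{o(x)}$. Goldberg~\cite{Gol13} bounded the limiting probability of wait for small and large $\beta$. The transient limit is due to Reed~\cite{Ree09}, and convergence of the stationary distributions under smoothness assumptions to Aghajani and Ramanan~\cite{AR20}. The limits in~\cite{GM08,Ree09,AR20} are characterized but not explicit.

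For a single server much more is known without passing to a limit. Kingman~\cite{Kin64,Kin70} and Ross~\cite{Ros74} placed $\Pr[W>x]$ between two explicit multiples of $e^{-\theta x}$, with the exact rate $\theta$. For several servers the asymptotics $\Pr[W>x]\sim ce^{-\theta x}$ are classical~\cite{Tak81,NT81,SS95}, but the constant $c$ is implicit, and the asymptotics concern a fixed $n$. Explicit bounds that are uniform in $n$ are recent. Li and Goldberg~\cite{LG25} obtained tail bounds with polynomial or stretched-exponential decay. Hong~\cite{Hon25} bounded the mean queue length in terms of the largest mean residual service time. Exponential tail bounds for the M/M/$n$ queue appear in~\cite{JHM23}.

This paper proves a multi-server version of Ross's inequalities for Poisson arrivals. The first main result places the entire stationary workload vector between two explicit laws. The second deduces upper and lower bounds on the waiting time and on the number of customers. These have the exact decay rate, and each prefactor is Erlang's delay formula at a modified offered load. The bounds reduce to those of Ross when $n=1$, and to Erlang's exact solution when service is exponential. They remain nontrivial in the QED regime, where they give
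\[
\alpha(\theta^*\mu m_+)\,e^{-\theta^*x}\le \Pr[\hat Q>x]\le \alpha(\theta^*\mu m_-)\,e^{-\theta^*x},\qquad x\ge 0,
\]
for every limit point $\hat Q$ of the scaled queue length. Here $\alpha$ is the Halfin-Whitt function and $1/\mu$ is the mean service time. We are not aware of earlier two-sided bounds of this kind for a general service distribution. Renewal arrivals are not covered; this and other limitations are stated in Section~\ref{sec:concl}.

The proof combines three known ideas. A law that a monotone transition kernel moves downward dominates the stationary law~\cite{Kin70,MS02}. When some servers are idle, a natural trial law has independent residual service times, as in the Erlang loss system~\cite{Sev57}. Far from the boundary, the stationary law is known to approach a geometric queue length with independent, exponentially tilted residual times~\cite{Tak81,NT81}. What is new here is that the two product forms can be joined. If the tilted density is used on both sides, the one-step drift of the joined law vanishes whenever customers are waiting, and all remaining terms share one explicit factor whose sign we can choose.

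The following notation is used throughout. Vectors are in bold, $\vct 1=(1,\ldots,1)$, and $x^+=\max\{x,0\}$ is applied to vectors coordinate-wise. We write $x\wedge y$ for $\min\{x,y\}$ and $\nu f$ for the integral of a function $f$ with respect to a measure $\nu$. The standard normal density and distribution function are $\varphi$ and $\Phi$.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:main} states the results. Section~\ref{sec:prelim} collects preliminary facts, including the drift computation. The proofs occupy Sections~\ref{sec:pf1}--\ref{sec:pfcor}.

\section{Model}\label{sec:model}

\subsection{Queueing system description}

The system has $n\ge1$ identical servers and an unlimited waiting room, and customers enter service in order of arrival.

\vspace{.025in}
{\em Service times.} Service times are independent copies of a random variable $S\ge0$ with mean $1/\mu\in(0,\infty)$ and tail $\bar F(y)=\Pr[S>y]$. Its coefficient of variation is $c_s$. The distribution may be lattice or have atoms, including one at zero.

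\vspace{.025in}
{\em Arrival times.} Arrivals form a Poisson process of rate $\lambda$, independent of the service times. The utilization $\rho=\lambda/(n\mu)$ is smaller than $1$.

\vspace{.025in}
{\em Quantities of interest.} The workload of a server is the time after which it would become idle if no more customers arrived. The $n$ workloads form a vector $\vct w\in\rR_+^n$, and we identify vectors that differ by a permutation. Let $T_s\vct w$ be the vector obtained by adding $s$ to a smallest coordinate of $\vct w$. The workload vectors found by successive customers satisfy
\begin{equation}\label{eq:KW}
\vct W_{k+1}=(T_{S_k}\vct W_k-\tau_k\vct 1)^+,
\end{equation}
where $S_k$ is the $k$th service time and $\tau_k$ is the following interarrival time. Since $\rho<1$, the law of $\vct W_k$ converges weakly to a stationary law $\pi$ that does not depend on the initial state~\cite{KW55}, \cite[Ch.~XII]{Asm03}. Because arrivals are Poisson, the stationary distributions at arrival epochs and at arbitrary times agree.

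The stationary waiting time $W$ is the smallest coordinate of a vector with law $\pi$, and the number of busy servers is the number of its positive coordinates. We write $Q$ for the stationary number of customers awaiting service and $Y$ for the total number in the system.

Let $\cH$ be the class of bounded Lipschitz functions on $\rR_+^n$ that are symmetric and nondecreasing in each coordinate. For two laws of workload vectors, $\nu\lst\nu'$ means that $\nu f\le\nu' f$ for all $f\in\cH$. This is the usual stochastic order of the sorted vectors. In particular it orders the probabilities that a given order statistic exceeds a given level, since the indicator of such an event is an increasing limit of functions in $\cH$.

\subsection{Decay rate and residual service times}

The Cram\'er condition for this queue is that
\begin{equation}\label{eq:cramer}
\lambda\left(\E e^{\gamma S}-1\right)=n\gamma\quad\text{for some }\gamma>0.
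\end{equation}
The root $\gamma$ is unique by convexity. It exists at every load if, for example, $S$ is bounded, gamma or of phase type. Set
\[
\theta=n\gamma,\qquad z=\E e^{\gamma S}=1+\theta/\lambda .
\]
Thus $\theta$ is the Cram\'er--Lundberg exponent of the single-server queue with arrival rate $\lambda$ and service times $S/n$. For $y\ge0$ with $\bar F(y)>0$ let
\[
m(y)=\E[S-y\,|\,S>y],\qquad \zeta(y)=\E\big[e^{\gamma(S-y)}\,\big|\,S>y\big].
\]
The infima of these two functions are denoted by $m_-$ and $\zeta_-$, and their suprema, which may be infinite, by $m_+$ and $\zeta_+$. Note that $\zeta_-\ge1$. Any product containing the factor $\bar F(y)$ is taken to be zero when $\bar F(y)=0$.

Erlang's delay formula $C(n,a)$ is the probability of wait in an M/M/$n$ queue with offered load $a\in(0,n)$. We put $C(n,n)=1$, and $C(n,a)=0$ for $a\le0$. The function $C(n,\cdot)$ is nondecreasing, and $C(1,a)=a^+$.

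\subsection{QED regime and scaling}

In the QED regime the distribution of $S$ is fixed, $\E S^2<\infty$, and the arrival rate $\lambda_n$ of the system with $n$ servers satisfies
\begin{equation}\label{eq:HW}
\sqrt n\,(1-\rho_n)\to\beta\in(0,\infty),\qquad \rho_n=\lambda_n/(n\mu).
\end{equation}
Quantities of the $n$th system carry an index $n$. Let
\[
\theta^*=\frac{2\beta}{1+c_s^2},\qquad \alpha(b)=\left(1+\frac{b\,\Phi(b)}{\varphi(b)}\right)^{-1},
\]
and define, for $b\ge0$, the tail function
\begin{equation}\label{eq:H}
H_b(x)=\begin{cases}
\alpha(b)\,e^{-\theta^*x}, & x\ge0,\\[2pt]
1-(1-\alpha(b))\,\Phi(b+x)/\Phi(b), & x<0.
\end{cases}
\end{equation}
For exponential service $\theta^*=\beta$, and $H_\beta$ is the limiting tail of $(Y^n-n)/\sqrt n$ found in~\cite{HaW81}.

\section{Main results}\label{sec:main}

We first construct a family of laws $\{\eta_\kappa,\ \kappa\ge1\}$ on workload vectors, assuming~\eqref{eq:cramer}. Let
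\begin{equation}\label{eq:g}
g(y)=\frac{\lambda}{n}\,\bar F(y)\,\zeta(y),\qquad y\ge0;
\end{equation}
this is a probability density (Lemma~\ref{lem:g}). Given $\kappa\ge1$, put $a=n/\kappa$ and $C_\kappa=C(n,a)$. For $0\le j<n$ let $p_j$ be the stationary probability of $j$ customers in the M/M/$n$ queue with offered load $a$; if $\kappa=1$, let $p_j=0$. The remaining mass is spread geometrically with ratio $1/z$. Explicitly,
\begin{equation}\label{eq:p}
p_{n-1}=(\kappa-1)\,C_\kappa,\qquad jp_j=a\,p_{j-1}\quad(1\le j<n),\qquad p_{n+j}=C_\kappa(1-z^{-1})z^{-j}\quad(j\ge0).
\end{equation}
Let $N_\kappa$ have distribution $\{p_j\}$. Give $N_\kappa\wedge n$ servers independent workloads with density $g$, and leave the other servers idle. Then assign $(N_\kappa-n)^+$ further customers, one at a time, to a server with the least workload; their service times are independent copies of $S$. The law of the resulting vector is $\eta_\kappa$.

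Our first theorem shows that two members of this family enclose the stationary law. It is proved in Section~\ref{sec:pf1}.

\begin{theorem}\label{thm:sandwich}
Suppose that~\eqref{eq:cramer} holds. If $1\le\kappa\le\zeta_-$, then $\pi\lst\eta_\kappa$. If $\zeta_+\le\kappa<\infty$, then $\eta_\kappa\lst\pi$.
\end{theorem}

\begin{proof}[Outline of the proof:]
The transition operator $\cP$ of~\eqref{eq:KW} maps $\cH$ into itself (Section~\ref{sec:embedded}). For every $f\in\cH$ there is a nondecreasing function $\Psi$ such that
\[
\eta_\kappa(\cP f)-\eta_\kappa f=\int_0^\infty\bar F(y)\,\big(\kappa-\zeta(y)\big)\,\Psi'(y)\,dy
\]
(Proposition~\ref{prop:drift}). Hence the chain started from $\eta_\kappa$ decreases stochastically if $\kappa\le\zeta_-$ and increases if $\kappa\ge\zeta_+$. In either case it converges to $\pi$.
\end{proof}

The waiting time under $\eta_\kappa$ is a mixture of an atom at zero and an exponential distribution. This gives the second theorem, proved in Section~\ref{sec:pf2}.

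\begin{theorem}\label{thm:wait}
Suppose that~\eqref{eq:cramer} holds. For every $x\ge0$,
\begin{equation}\label{eq:main}
C(n,n/\zeta_+)\,e^{-\theta x}\le\Pr[W>x]\le C(n,n/\zeta_-)\,e^{-\theta x},
\end{equation}
and consequently
\begin{equation}\label{eq:mainm}
C(n,n-\theta m_+)\,e^{-\theta x}\le\Pr[W>x]\le C(n,n-\theta m_-)\,e^{-\theta x}.
\end{equation}
Moreover, $Y$ is stochastically smaller than $N_\kappa$ if $1\le\kappa\le\zeta_-$, and stochastically larger than $N_\kappa$ if $\zeta_+\le\kappa<\infty$.
\end{theorem}

For $n=1$ the prefactors in~\eqref{eq:main} are $1/\zeta_+$ and $1/\zeta_-$, which are those of Ross~\cite{Ros74}. If $S$ is exponential, then $\theta m_\pm=n-\lambda/\mu$ and~\eqref{eq:mainm} is Erlang's exact result. Every triple $(n,\theta,m)$ with $0<\theta m<n$ arises from an exponential distribution with mean $m$. Hence neither prefactor in~\eqref{eq:mainm} can be improved as a function of these parameters. In words, a general service distribution behaves like an exponential one with the same decay rate and a spare capacity of between $\theta m_-$ and $\theta m_+$ servers.

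In the QED regime this spare capacity is of order $\sqrt n$, so the bounds survive the limit.

\begin{theorem}\label{thm:QED}
Suppose that~\eqref{eq:HW} holds and that $\E e^{uS}<\infty$ for some $u>0$. Let $b_\pm=\theta^*\mu m_\pm$. For every $x\in\rR$,
\begin{equation}\label{eq:QED}
H_{b_+}(x)\le\liminf_{n\to\infty}\Pr\big[Y^n>n+x\sqrt n\big]\le\limsup_{n\to\infty}\Pr\big[Y^n>n+x\sqrt n\big]\le H_{b_-}(x),
\end{equation}
where the first inequality is asserted when $m_+<\infty$. Furthermore,
\[
\limsup_{n\to\infty}\E e^{uQ^n/\sqrt n}\le\frac{\theta^*}{\theta^*-u}\qquad\text{for }0<u<\theta^*,
\]
and, if $m_+<\infty$, then $\E e^{uQ^n/\sqrt n}\to\infty$ for every $u\ge\theta^*$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:pf3}.
\end{proof}

The service times in~\cite{GM08} are bounded, so $m_+<\infty$ there. For Poisson arrivals, Theorem~\ref{thm:QED} thus confirms the conjecture stated after Theorem~3 of that paper, and it also decides the boundary case $u=\theta^*$. When $m_+<\infty$, it replaces the factor $e^{o(x)}$ of~\cite{GG13} by two explicit constants. As an example, let $S$ have a gamma distribution. Then $m(y)$ moves monotonically from $1/\mu$ to $c_s^2/\mu$, so the limit points of the probability of wait lie between
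\[
\alpha\!\left(\frac{2\beta}{1+c_s^2}\right)\quad\text{and}\quad\alpha\!\left(\frac{2\beta c_s^2}{1+c_s^2}\right).
\]

The upper bound on the probability of wait does not require exponential moments.

\begin{theorem}\label{thm:heavy}
Suppose that~\eqref{eq:HW} holds and $\E S^2<\infty$. Suppose also that, for some $m\in(0,m_-]$ and $y_0\ge0$,
\begin{equation}\label{eq:hazard}
\bar F(y+u)\ge e^{-u/m}\,\bar F(y)>0\qquad\text{for all }y\ge y_0,\ u\ge0 .
\end{equation}
Then $\limsup_{n\to\infty}\Pr[W^n>0]\le\alpha(\theta^*\mu m)$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:pf4}.
\end{proof}

If the hazard rate tends to zero, then~\eqref{eq:hazard} holds with $m=m_-$. This covers the lognormal distribution, Pareto distributions with a finite variance, and Weibull distributions with shape less than one. Theorem~\ref{thm:heavy} then gives a safe square-root staffing rule: the probability of wait is asymptotically at most $\varepsilon$ whenever $\beta\ge\alpha^{-1}(\varepsilon)(1+c_s^2)/(2\mu m_-)$.

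It was observed in~\cite{GM08} that $\theta^*$ is also the heavy-traffic exponent of a single-server queue. We end the section with a comparison of the two systems that is not asymptotic. Let $\tilde W$ be the stationary waiting time of the single-server queue with arrival rate $\lambda$ and service times $S/n$.

\begin{coro}\label{cor:single}
(i) If~\eqref{eq:cramer} holds and $\zeta_+<\infty$, then
\[
\Pr[W>x]\le\zeta_+\,C(n,n/\zeta_-)\,\Pr[\tilde W>x],\qquad x\ge0.
\]
(ii) If $m_+<\infty$, then, whether or not~\eqref{eq:cramer} holds,
\begin{equation}\label{eq:mean}
\E Q\le\frac{\rho^2(1+c_s^2)}{2(1-\rho)}+\rho\mu m_+ .
\end{equation}
\end{coro}

\begin{proof}
See Section~\ref{sec:pfcor}.
\end{proof}

The first term in~\eqref{eq:mean} is the Pollaczek--Khinchine mean of the single-server queue. The bound of~\cite{Hon25} for the same model is $\mu m_+/(1-\rho)$; in~\eqref{eq:mean} the quantity $m_+$ is no longer divided by $1-\rho$. If $m_+\le1/\mu$, that is, if $S$ is new better than used in expectation, then the right-hand side of~\eqref{eq:mean} is at most Kingman's bound $(1+\rho^2c_s^2)/(2(1-\rho))$. Kingman's bound has been conjectured for every M/GI/$n$ queue (see~\cite{Dal97,LG25,Hon25}), and it is thus valid for this class at all $n$ and $\rho$.

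\section{Preliminary results}\label{sec:prelim}

The first subsection records the properties of the recursion~\eqref{eq:KW} that we need. The second studies the density $g$. The third computes the drift of $\eta_\kappa$, and the fourth treats the QED scaling. Condition~\eqref{eq:cramer} is in force in the second and third.

\subsection{Time-embedded process}\label{sec:embedded}

For $f\in\cH$ define
\[
\cJ f(\vct w)=\E f(T_S\vct w),\qquad \cR f(\vct w)=\int_0^\infty\lambda e^{-\lambda t}f\big((\vct w-t\vct 1)^+\big)\,dt .
\]
The transition operator of~\eqref{eq:KW} is $\cP=\cJ\cR$. Lipschitz constants refer to the maximum norm. Let
\[
\cD h(\vct w)=\lim_{t\downarrow0}\frac{h\big((\vct w-t\vct 1)^+\big)-h(\vct w)}{t}
\]
whenever the limit exists.

\begin{lemma}\label{lem:ops}
The operators $\cJ$ and $\cR$ map $\cH$ into itself, and they increase neither the supremum norm nor the Lipschitz constant. If $f\in\cH$ and $h=\cR f$, then $\cD h$ exists everywhere and
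\begin{equation}\label{eq:gen}
\lambda(\cP f-f)=\cD h+\lambda(\cJ h-h).
\end{equation}
\end{lemma}

\begin{proof}
Sorting the coordinates preserves the coordinate-wise order. If $\vct w\le\vct w'$ are sorted and $s\le s'$, then $(w_1+s,w_2,\ldots,w_n)\le(w_1'+s',w_2',\ldots,w_n')$. Hence $T_s\vct w$ is, after sorting, nondecreasing in both $\vct w$ and $s$. Since also $T_s(\vct w+c\vct 1)=T_s\vct w+c\vct 1$, the map $T_s$ does not increase the distance between sorted vectors. The map $\vct w\mapsto(\vct w-t\vct 1)^+$ is likewise monotone and does not increase distances. This proves the first assertion. Next,
\[
h\big((\vct w-t\vct 1)^+\big)=e^{\lambda t}\int_t^\infty\lambda e^{-\lambda u}f\big((\vct w-u\vct 1)^+\big)\,du .
\]
Differentiating at $t=0$ gives $\cD h=\lambda(h-f)$, and~\eqref{eq:gen} follows because $\cJ h=\cP f$.
\end{proof}

\subsection{Tilted residual density}

\begin{lemma}\label{lem:g}
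The function $g$ is a probability density. Its tail $\bar G(y)=\int_y^\infty g(u)\,du$ satisfies
\begin{equation}\label{eq:G}
(z-1)\,\bar G(y)=\bar F(y)\big(\zeta(y)-1\big),\qquad n\,g(y)=\lambda\bar F(y)+\theta\,\bar G(y).
\end{equation}
Its Laplace transform is
\begin{equation}\label{eq:ghat}
\hat g(s)=\frac{\lambda}{n}\,\frac{z-\E e^{-sS}}{\gamma+s},\qquad s\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
By definition $g(u)=(\lambda/n)\,\E[e^{\gamma(S-u)};\,S>u]$. Fubini's theorem gives~\eqref{eq:ghat}, and $\hat g(0)=1$ by~\eqref{eq:cramer}. It also gives
\[
\bar G(y)=\frac{\lambda}{n\gamma}\,\E\big[e^{\gamma(S-y)}-1;\,S>y\big],
\]
which is the first identity in~\eqref{eq:G}, because $n\gamma/\lambda=z-1$. Multiplying that identity by $\lambda$ and using $\lambda(z-1)=\theta$ and $\lambda\bar F\zeta=ng$ gives the second.
\end{proof}

\begin{lemma}\label{lem:mrl}
We have $\gamma m_-<1$ and $\zeta_-\ge1/(1-\gamma m_-)$. If $\gamma m_+<1$, then $\zeta_+\le1/(1-\gamma m_+)$.
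\end{lemma}

\begin{proof}
Let $A_0=\bar F$ and $A_{k+1}(y)=\int_y^\infty A_k(u)\,du$. Then $A_k(y)=\E[(S-y)^k;\,S>y]/k!$, so that
\[
\bar F(y)\zeta(y)=\sum_{k\ge0}\gamma^kA_k(y)<\infty .
\]
By definition $m_-A_0\le A_1\le m_+A_0$. Repeated integration gives $m_-^kA_0\le A_k\le m_+^kA_0$ for all $k\ge1$. Summing the geometric series proves the lemma.
\end{proof}

The next lemma identifies the waiting time under $\eta_\kappa$.

\begin{lemma}\label{lem:exp}
For all $\kappa\ge1$ and $x\ge0$, we have $\eta_\kappa\{\vct w:\min_iw_i>x\}=C_\kappa e^{-\theta x}$.
\end{lemma}

\begin{proof}
The minimum is zero if $N_\kappa<n$, so we condition on the event $\{N_\kappa\ge n\}$, which has probability $C_\kappa$. Then $J=N_\kappa-n$ satisfies $\Pr[J\ge j]=z^{-j}$. Let $r_1,\ldots,r_n$ be the initial workloads. Place an infinite line of customers behind them, and let $M(x)$ be the number of these customers who enter service in $[0,x]$. After $J$ customers have been assigned, the smallest workload is the time at which customer $J+1$ enters service. It exceeds $x$ if and only if $M(x)\le J$, and this has probability $\E z^{-M(x)}$.

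The server of each customer is determined by the initial workloads and the earlier service times. We may therefore let every server draw service times from its own i.i.d.\ sequence without changing the law of $M(x)$. Then $M(x)=M_1(x)+\cdots+M_n(x)$ with independent, identically distributed terms, and $M_1(x)>k$ if and only if $r_1+S_1+\cdots+S_k\le x$. Hence
\[
1-\E z^{-M_1(x)}=(1-z^{-1})\sum_{k\ge0}z^{-k}\,\Pr[r_1+S_1+\cdots+S_k\le x].
\]
The right-hand side is a distribution function in $x$. By~\eqref{eq:ghat} its Laplace--Stieltjes transform is
\[
\frac{(1-z^{-1})\,\hat g(s)}{1-z^{-1}\E e^{-sS}}=\frac{\lambda(z-1)}{n(\gamma+s)}=\frac{\gamma}{\gamma+s}.
\]
Thus $\E z^{-M_1(x)}=e^{-\gamma x}$, and $\E z^{-M(x)}=e^{-n\gamma x}=e^{-\theta x}$.
\end{proof}

\subsection{Drift of the product-form laws}

The following identity is the main step of the paper.

\begin{prop}\label{prop:drift}
Let $\kappa\ge1$ and $f\in\cH$. There is a bounded, nondecreasing Lipschitz function $\Psi$ on $\rR_+$ such that
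\begin{equation}\label{eq:drift}
\eta_\kappa(\cP f)-\eta_\kappa f=\int_0^\infty\bar F(y)\,\big(\kappa-\zeta(y)\big)\,\Psi'(y)\,dy .
\end{equation}
\end{prop}

\begin{proof}
Put $h=\cR f$, and let $r_1,\ldots,r_n$ be independent with density $g$. Let $\nu_j$ be the law produced by the construction of Section~\ref{sec:main} when $N_\kappa=j$, so that $\eta_\kappa=\sum_jp_j\nu_j$. For $y\ge0$ define
\[
\psi_j(y)=\begin{cases}
\E\,h(y,r_2,\ldots,r_j,0,\ldots,0), & 1\le j\le n,\\[2pt]
\E\,(\cJ^{j-n}h)(y,r_2,\ldots,r_n), & j\ge n .
\end{cases}
\]
Then $\nu_jh=\E\psi_j(r_1)$ for $j\ge1$. By Lemma~\ref{lem:ops} the functions $\psi_j$ are nondecreasing, and they are bounded and Lipschitz uniformly in $j$. Write
\[
\langle q\rangle_j=\int_0^\infty q(y)\,\psi_j'(y)\,dy .
\]
In this notation
\begin{equation}\label{eq:parts}
\E\psi_j(S)=\psi_j(0)+\langle\bar F\rangle_j,\qquad \E\psi_j(r_1)=\psi_j(0)+\langle\bar G\rangle_j .
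\end{equation}
We integrate each term on the right-hand side of~\eqref{eq:gen} with respect to $\nu_j$.

\vspace{.025in}
{\em Passage of time.} Clearly $\nu_0(\cD h)=0$. We claim that
\begin{equation}\label{eq:time}
\nu_j(\cD h)=-(j\wedge n)\,\langle g\rangle_j,\qquad j\ge1 .
\end{equation}
Let $k=j\wedge n$ and $\vct r=(r_1,\ldots,r_k)$. Define a symmetric Lipschitz function on $\rR_+^k$ by $v=h(\,\cdot\,,0,\ldots,0)$ if $j\le n$, and by $v=\cJ^{j-n}h$ if $j>n$. Almost surely $\min_ir_i>0$. For $t<\min_ir_i$ no busy server empties during a time interval of length $t$, and subtracting $t\vct 1$ commutes with every map $T_s$. Bounded convergence therefore gives
\[
\nu_j(\cD h)=\E\lim_{t\downarrow0}\frac{v(\vct r-t\vct 1)-v(\vct r)}{t}.
\]
By Rademacher's theorem $v$ is differentiable almost everywhere, and $\vct r$ has a density. So the limit is almost surely $-\sum_{i\le k}\partial_iv(\vct r)$. The $k$ terms have the same mean by symmetry. By Fubini's theorem $\psi_j'(y)=\E\,\partial_1v(y,r_2,\ldots,r_k)$ for almost every $y$, so that this mean is $\langle g\rangle_j$. This proves~\eqref{eq:time}.

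\vspace{.025in}
{\em Arrivals.} If $j<n$, an arriving customer takes an idle server. Then $\nu_jh=\psi_{j+1}(0)$ and $\nu_j(\cJ h)=\E\psi_{j+1}(S)$, and~\eqref{eq:parts} gives
\begin{equation}\label{eq:arr1}
\nu_j(\cJ h-h)=\langle\bar F\rangle_{j+1},\qquad 0\le j<n .
\end{equation}
If $j\ge n$, then $\nu_j(\cJ h)=\nu_{j+1}h=\psi_{j+1}(0)+\langle\bar G\rangle_{j+1}$. In the vector $(0,r_2,\ldots,r_n)$ the first customer assigned goes to the empty server, and therefore
\[
\psi_{j+1}(0)=\E\,(\cJ^{j-n}h)(S,r_2,\ldots,r_n)=\psi_j(0)+\langle\bar F\rangle_j .
\]
Subtracting $\nu_jh=\psi_j(0)+\langle\bar G\rangle_j$ gives
\begin{equation}\label{eq:arr2}
\nu_j(\cJ h-h)=\langle\bar G\rangle_{j+1}+\langle\bar F\rangle_j-\langle\bar G\rangle_j,\qquad j\ge n .
\end{equation}

\vspace{.025in}
{\em Summation.} All brackets above are bounded uniformly in $j$, so the series that follow converge absolutely. By~\eqref{eq:gen} and~\eqref{eq:time}--\eqref{eq:arr2},
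\[
\lambda\,\eta_\kappa(\cP f-f)=\sum_{j\ge1}\langle q_j\rangle_j,\qquad
q_j=\begin{cases}
\lambda p_{j-1}\bar F-jp_j\,g, & 1\le j<n,\\[2pt]
\lambda p_{n-1}\bar F+p_n(\lambda\bar F-\lambda\bar G-ng), & j=n,\\[2pt]
\lambda p_{j-1}\bar G+p_j(\lambda\bar F-\lambda\bar G-ng), & j>n .
\end{cases}
\]
The second identity in~\eqref{eq:G} shows that $\lambda\bar F-\lambda\bar G-ng=-(\lambda+\theta)\bar G=-\lambda z\bar G$. For $j>n$ we have $p_{j-1}=zp_j$, and hence $q_j=0$. For $j=n$, relations~\eqref{eq:p} and the first identity in~\eqref{eq:G} give
\[
q_n=\lambda(\kappa-1)C_\kappa\bar F-\lambda C_\kappa(z-1)\bar G=\lambda C_\kappa\,\bar F\,(\kappa-\zeta).
\]
For $1\le j<n$ we have $jp_j=np_{j-1}/\kappa$, and~\eqref{eq:g} gives
\[
q_j=\lambda p_{j-1}\bar F-\frac{\lambda p_{j-1}}{\kappa}\,\bar F\zeta=\frac{\lambda p_{j-1}}{\kappa}\,\bar F\,(\kappa-\zeta).
\]
Thus~\eqref{eq:drift} holds with
\[
\Psi=C_\kappa\psi_n+\frac1\kappa\sum_{j=1}^{n-1}p_{j-1}\psi_j .\qedhere
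\]
\end{proof}

\begin{remark}
Under $\eta_1$ no server is idle. Informally, a server that would become idle is given artificial work with density $g$ instead. The comparison system of~\cite{GG13} also keeps the servers busy, but with artificial jobs distributed as $S$. Choosing $g$ makes the queue length geometric and independent of the residual times. Taking $\kappa>1$ restores idle servers, and it is this that produces Erlang's formula and the lower bound.
\end{remark}

\subsection{QED scaling}

The next lemma allows the service distribution to vary with $n$, as needed for Theorem~\ref{thm:heavy}.

\begin{lemma}\label{lem:scale}
Let~\eqref{eq:HW} hold, and let the $n$th system have service times $S^{(n)}$ such that, for every $u>0$,
\begin{equation}\label{eq:array}
\E S^{(n)}=\frac1\mu+o(n^{-1/2}),\qquad \E (S^{(n)})^2\to\E S^2,\qquad \E\big[(S^{(n)})^3e^{uS^{(n)}/\sqrt n}\big]=o(\sqrt n).
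\end{equation}
Then~\eqref{eq:cramer} holds for all large $n$, and $\theta_n/\sqrt n\to\mu\theta^*$. Suppose further that $\kappa_n=1/(1-\gamma_nm_n)$, where either $m_n\to m\in(0,\infty)$ or $m_n=m=0$. Then
\[
\Pr\big[N_{\kappa_n}>n+x\sqrt n\big]\to H_{\theta^*\mu m}(x),\qquad x\in\rR .
\]
\end{lemma}

\begin{proof}
Condition~\eqref{eq:cramer} with $\gamma=u/\sqrt n$ says that $d_n(u)=1$, where
\[
d_n(u)=\frac{\lambda_n}{n}\cdot\frac{\E e^{uS^{(n)}/\sqrt n}-1}{u/\sqrt n}.
\]
On any bounded interval of positive $u$, the function $d_n$ is finite, continuous and increasing once $n$ is large. Taylor's formula and~\eqref{eq:array} give
\[
\sqrt n\,\big(d_n(u)-1\big)\to-\beta+\tfrac12u\mu\,\E S^2 .
\]
The limit changes sign at $u=2\beta/(\mu\E S^2)=\mu\theta^*$. Hence the root exists for large $n$, and $\theta_n/\sqrt n=\sqrt n\,\gamma_n\to\mu\theta^*$. In particular $\sqrt n\log z_n\to\theta^*$, since $z_n=1+\theta_n/\lambda_n$.

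Let $b=\theta^*\mu m$. The offered load $a_n=n/\kappa_n=n-\theta_nm_n$ satisfies $(n-a_n)/\sqrt n\to b$. If $b>0$, then Proposition~1 and Theorem~1 of~\cite{HaW81} state that $C(n,a_n)\to\alpha(b)$, and that for $x<0$ the M/M/$n$ queue with offered load $a_n$ holds at most $n+x\sqrt n$ customers with probability tending to $(1-\alpha(b))\Phi(b+x)/\Phi(b)$. This proves the claim for $x<0$. For $x\ge0$ it follows from
\[
\Pr\big[N_{\kappa_n}>n+x\sqrt n\big]=C(n,a_n)\,z_n^{-\lfloor x\sqrt n\rfloor-1}.
\]
If $m_n=0$, then $C(n,a_n)=1=\alpha(0)$ and $N_{\kappa_n}\ge n$, and the same conclusion holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:sandwich}}\label{sec:pf1}

Let $1\le\kappa\le\zeta_-$. Since $\Psi'\ge0$, Proposition~\ref{prop:drift} shows that $\eta_\kappa(\cP f)\le\eta_\kappa f$ for every $f\in\cH$. By Lemma~\ref{lem:ops}, $\cP^kf\in\cH$ for all $k$. Applying the inequality to $\cP^kf$ shows that $\eta_\kappa(\cP^kf)$ is nonincreasing in $k$. As $f$ is bounded and continuous, $\cP^kf(\vct w)\to\pi f$ for every $\vct w$. Bounded convergence now gives
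\[
\pi f=\lim_{k\to\infty}\eta_\kappa(\cP^kf)\le\eta_\kappa f .
\]
If $\zeta_+\le\kappa<\infty$, the integrand in~\eqref{eq:drift} is nonnegative and all inequalities are reversed.\qed

\section{Proof of Theorem~\ref{thm:wait}}\label{sec:pf2}

Theorem~\ref{thm:sandwich} and Lemma~\ref{lem:exp} give
\begin{equation}\label{eq:kappa}
\Pr[W>x]\le C_\kappa e^{-\theta x}\quad\text{if }1\le\kappa\le\zeta_-,\qquad
\Pr[W>x]\ge C_\kappa e^{-\theta x}\quad\text{if }\zeta_+\le\kappa<\infty .
\end{equation}
Taking $\kappa=\zeta_-$ and $\kappa=\zeta_+$ proves~\eqref{eq:main}; its lower bound is trivial if $\zeta_+=\infty$. By Lemma~\ref{lem:mrl} we may also take $\kappa=1/(1-\gamma m_-)$, and $\kappa=1/(1-\gamma m_+)$ if $\gamma m_+<1$. For these choices $n/\kappa=n-\theta m_\mp$, which proves~\eqref{eq:mainm}; its lower bound is trivial if $\gamma m_+\ge1$.

It remains to compare $Y$ with $N_\kappa$. For $j\le n$, the event $\{Y\ge j\}$ says that at least $j$ workloads are positive. Under $\eta_\kappa$ the number of positive workloads is $N_\kappa\wedge n$, so Theorem~\ref{thm:sandwich} orders $\Pr[Y\ge j]$ and $\Pr[N_\kappa\ge j]$ as claimed.

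For higher levels we use the argument behind the Distributional Little's Law~\cite{HN71}. Let $j\ge1$. An arrival finds at least $j$ customers waiting if and only if the $j$th previous customer is still waiting. The waiting time of that customer is independent of the sum $\Gamma_j$ of the $j$ interarrival times that follow, so
\[
\Pr[Y\ge n+j]=\Pr[Q\ge j]=\Pr[W>\Gamma_j].
\]
By~\eqref{eq:kappa} this probability is at most, or at least,
\[
C_\kappa\,\E e^{-\theta\Gamma_j}=C_\kappa\left(\frac{\lambda}{\lambda+\theta}\right)^j=C_\kappa z^{-j}=\Pr[N_\kappa\ge n+j],
\]
according to whether $\kappa\le\zeta_-$ or $\kappa\ge\zeta_+$.\qed

\section{Proof of Theorem~\ref{thm:QED}}\label{sec:pf3}

Conditions~\eqref{eq:array} hold with $S^{(n)}=S$. By Lemma~\ref{lem:mrl} and Theorem~\ref{thm:wait}, for large $n$ the variable $Y^n$ is stochastically smaller than $N_{\kappa_n}$ with $\kappa_n=1/(1-\gamma_nm_-)$. If $m_+<\infty$, then $\gamma_nm_+<1$ for large $n$, and $Y^n$ is stochastically larger than $N_{\kappa_n}$ with $\kappa_n=1/(1-\gamma_nm_+)$. Lemma~\ref{lem:scale} now gives~\eqref{eq:QED}.

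Theorem~\ref{thm:wait} with $\kappa=1$ gives $\Pr[Q^n\ge j]\le z_n^{-j}$. Since $\sqrt n\log z_n\to\theta^*$, for $0<u<\theta^*$ and large $n$ we obtain
\[
\E e^{uQ^n/\sqrt n}\le\frac{1-z_n^{-1}}{1-e^{u/\sqrt n}z_n^{-1}}\to\frac{\theta^*}{\theta^*-u}.
\]
Finally, let $m_+<\infty$ and $u\ge\theta^*$. Fatou's lemma and the lower bound in~\eqref{eq:QED} give
\[
\liminf_{n\to\infty}\E e^{uQ^n/\sqrt n}\ge\int_0^\infty ue^{ux}\,\alpha(b_+)\,e^{-\theta^*x}\,dx=\infty .\qquad\qed
\]

\section{Proof of Theorem~\ref{thm:heavy}}\label{sec:pf4}

We replace the far tail of $S$ by a lighter, exponential one, and show that this changes the number of idle servers by $o(\sqrt n)$.

Let $\delta_n=\E[S^2;\,S>n^{1/4}]$, which tends to zero, and put $k_n=\max\{n^{1/4},\sqrt{n\delta_n}\}$. Then $k_n\to\infty$, $k_n=o(\sqrt n)$, and
\begin{equation}\label{eq:trunc}
\E(S-k_n)^+\le\delta_n/k_n=o(n^{-1/2}).
\end{equation}
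Take $n$ so large that $k_n\ge y_0$, and let $S^{(n)}$ have the tail
\[
\bar F_n(y)=\begin{cases}\bar F(y), & y\le k_n,\\ \bar F(k_n)\,e^{-(y-k_n)/m}, & y>k_n .\end{cases}
\]
By~\eqref{eq:hazard}, $S^{(n)}$ lies stochastically between $S\wedge k_n$ and $S$. Together with~\eqref{eq:trunc} this gives the first two conditions in~\eqref{eq:array}. For the third, the contribution of the event $\{S^{(n)}\le k_n\}$ is at most $k_ne^{uk_n/\sqrt n}\,\E S^2=O(k_n)$. The contribution of its complement is $\bar F(k_n)\,O(k_n^3)=O(k_n)$. Thus Lemma~\ref{lem:scale} applies.

The tail $\bar F_n$ also satisfies~\eqref{eq:hazard}, so the mean residual life of $S^{(n)}$ is at least $m$ on $[y_0,\infty)$. For $y<y_0$ we have $\int_y^\infty\bar F_n\ge\bar F(y)m(y)-\E(S-k_n)^+$. Hence the mean residual life of $S^{(n)}$ is everywhere at least
\[
m_n=m-\E(S-k_n)^+/\bar F(y_0),
\]
and $m_n\to m$.

Let $I^n$ and $\check I^n$ be the stationary numbers of idle servers in the $n$th system with service times $S$ and $S^{(n)}$, respectively. The recursion~\eqref{eq:KW} is monotone in the state and in the service times, so the two variables can be coupled with $I^n\le\check I^n$. By Little's law the mean number of busy servers equals the offered load. Therefore, by~\eqref{eq:trunc},
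\[
\E[\check I^n-I^n]=\lambda_n\big(\E S-\E S^{(n)}\big)=o(\sqrt n).
\]
For $\varepsilon>0$,
\[
\Pr[W^n>0]=\Pr[I^n=0]\le\Pr\big[\check I^n<\varepsilon\sqrt n\big]+\Pr\big[\check I^n-I^n\ge\varepsilon\sqrt n\big].
\]
The last term tends to zero by Markov's inequality. By Lemma~\ref{lem:mrl} and Theorem~\ref{thm:wait}, applied to $S^{(n)}$, the first term is at most $\Pr[N_{\kappa_n}>n-\varepsilon\sqrt n]$ with $\kappa_n=1/(1-\gamma_nm_n)$. By Lemma~\ref{lem:scale} this tends to $H_{\theta^*\mu m}(-\varepsilon)$. Letting $\varepsilon\downarrow0$ completes the proof.\qed

\section{Proof of Corollary~\ref{cor:single}}\label{sec:pfcor}

Suppose first that~\eqref{eq:cramer} holds. The single-server queue with service times $S/n$ has the same exponent $\theta$ and the same constants $\zeta_\pm$. The supremum of its mean residual service time is $m_+/n$. Theorem~\ref{thm:wait} for one server therefore gives
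\[
\Pr[\tilde W>x]\ge e^{-\theta x}/\zeta_+\qquad\text{and}\qquad\Pr[\tilde W>x]\ge(1-\theta m_+/n)\,e^{-\theta x}.
\]
The first inequality and~\eqref{eq:main} prove (i). Integrating the second gives $\E\tilde W\ge1/\theta-m_+/n$, while $\E W\le1/\theta$ by~\eqref{eq:main}. Hence
\begin{equation}\label{eq:EW}
\E W\le\E\tilde W+m_+/n .
\end{equation}

In general, apply~\eqref{eq:EW} to the service times $S\wedge K$. They satisfy~\eqref{eq:cramer}, and truncation increases neither $m_+$ nor $\E\tilde W$. By monotonicity, the $k$th customer of an initially empty system waits stochastically less than a stationary customer. So in the truncated system its mean wait is at most $\E\tilde W+m_+/n$. Letting $K\to\infty$ and then $k\to\infty$, and using Fatou's lemma each time, extends~\eqref{eq:EW} to $S$. Finally, $\E Q=\lambda\E W$ by Little's law, and $\lambda\E\tilde W=\rho^2(1+c_s^2)/(2(1-\rho))$ by the Pollaczek--Khinchine formula. This proves (ii).\qed

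\section{Conclusions}\label{sec:concl}

The stationary law of an M/GI/$n$ queue that satisfies the Cram\'er condition lies between two explicit product-form laws. The resulting bounds on the waiting time and the queue length hold for every number of servers and every load, and they have the exact decay rate. They depend on the shape of the service distribution only through the extremes of its residual life. In the QED regime they bound the steady state by two laws of the Halfin-Whitt type.

Three questions are not settled here. First, the drift identity relies on Poisson arrivals, whereas the conjectures of~\cite{GM08} also concern renewal arrivals. Second, the upper prefactor equals $1$ when service times are bounded, and the lower prefactor vanishes when $\zeta_+=\infty$. It would be useful to replace the extremes of the residual life by averages. Third, we obtain Kingman's bound on the mean for service times that are new better than used in expectation, but not for an arbitrary service distribution.

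\end{document}
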